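\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defining}[1]{\textbf{#1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vars}[1]{\mathcal{V}(#1)}
\newcommand{\CFI}[1]{\mathsf{CFI}(#1)}
\newcommand{\Rounds}{\mathsf{Rounds}}
\newcommand{\Size}{\mathsf{Size}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\goal}{\mathsf{goal}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\spl}{split}
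\DeclareMathOperator{\step}{step}
\DeclareMathOperator{\col}{col}

\title{Tight Trade-offs for Bounded Treewidth Homomorphism-Distinguishability and the Weisfeiler-Leman Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-dimensional Weisfeiler-Leman algorithm ($k$-WL) tells two graphs apart exactly when they receive different numbers of homomorphisms from some graph of treewidth at most $k$. The algorithm may need many iterations, and the distinguishing graph may be huge. We determine how much is saved by allowing a larger dimension, or treewidth, $\ell\ge k$. On graphs of order $n$, the worst-case number of iterations and the logarithm of the order of a smallest distinguishing graph are both
\[ n^{\max\{2k-1-\ell,\;k/2\}} \]
up to polylogarithmic factors. This holds for all fixed $2\le k\le\ell$, apart from a single value of $\ell$ when $k$ is odd. So each additional dimension saves a factor of $n$ until $n^{k/2}$ is reached, and further dimensions do not lower the exponent. The lower bound $n^{k/2-o(1)}$ persists up to dimension $n^{o(1)}$. Previously, no super-linear lower bound on graphs was known for $\ell\ge 2k-2$. Our lower bounds come from linear systems that traverse a large expander without storing it. The upper bound for odd $k$ is a matrix-algebra analogue of the hypergraph Moore bound.
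\end{abstract}

\section{Introduction}

Let $G_1$ and $G_2$ be graphs of order $n$, and write $\Hom(H,G_i)$ for the number of homomorphisms from $H$ to $G_i$. If $\Hom(H,G_1)\ne\Hom(H,G_2)$ for some $H$ of treewidth at most $k$, then the two graphs are called \defining{treewidth-$k$-distinguishable}. This is equivalent to being distinguished by $k$-WL~\cite{Dvorak,DGR}, and also by a sentence of $(k+1)$-variable counting logic~\cite{CFI}. The smallest such $H$ can be exponentially large, and $k$-WL can need far more than $n$ iterations. Are these costs caused by insisting on the value $k$? Or do they remain when we are generous with the treewidth and the dimension?

To make this precise, let $s_\ell(G_1,G_2)$ be the least order of a distinguishing graph of treewidth at most $\ell$. Let $r_\ell(G_1,G_2)$ be the number of rounds that Spoiler needs to win the bijective $(\ell+1)$-pebble game. Up to an additive $\ell$, this is the number of iterations that $\ell$-WL needs to distinguish the graphs. For $k\le \ell$, we write $\Size_{k,\ell}(n)$ and $\Rounds_{k,\ell}(n)$ for the maxima of $s_\ell$ and $r_\ell$ over all treewidth-$k$-distinguishable pairs of order $n$.

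Most earlier work concerns the case $\ell=k$. There the iteration number is $\Omega(n^{k/2})$, by the compressed CFI graphs of Grohe, Lichter, Neuen, and Schweitzer~\cite{GLNS}, and $O(n^{k-1})$, by a theorem of D\"oring and Neuen~\cite{DN}. Lichter and Vinall-Smeeth~\cite{LV} recently proved $\log\Size_{k,k}(n)=\Omega(n^{k/2})$ for $k\ge3$, against the upper bound $O(n^{k+1})$ of Seppelt~\cite{Seppelt}. They single out lower bounds that are \emph{robust}, meaning that they survive an increase of the dimension, as a target for future work.

Robustness has been hard to obtain. F\"urer's linear lower bound~\cite{Furer} drops to $O(\log n)$ when the dimension is tripled. De Rezende, Fleming, Janett, Nordstr\"om, and Pang~\cite{RFJNP} proved $\Rounds_{k,\ell}(n)=\Omega(n^{k/(\ell-k+2)})$ for $\ell\le 2k-2$, which is only linear at the end of this range. Grohe, Lichter, and Neuen~\cite{GLN} obtained a bound $n^{\varepsilon k}$ for every fixed $\ell$, but on structures with $k$-ary relations. Encoding these structures as graphs loses the $k$ in the exponent~\cite{LV}. For resolution, a very robust width-depth trade-off is due to G\"o\"os, Maystre, Risse, and Sokolov~\cite{GMRS}. On the positive side, $\lceil 3(k+1)/2\rceil$ variables simulate $k$-WL in $O(n^{\lfloor k/2\rfloor+1}\log n)$ rounds~\cite{GLN}. The same paper asks whether some fixed dimension simulates $3$-WL in near-linearly many rounds.

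We determine the trade-off for both measures.

\begin{theorem}\label{thm:main}
Fix $2\le k\le\ell$, and let $F(n)$ be either $\Rounds_{k,\ell}(n)$ or $\log\Size_{k,\ell}(n)$.
\begin{enumerate}
\item If $2\ell\le 3k-2$, then $F(n)=\Theta(n^{2k-1-\ell})$.
\item If $2\ell\ge 3k$, then $n^{k/2}/(\log n)^{O(1)}\le F(n)\le O(n^{k/2}\log^{3/2}n)$.
\end{enumerate}
\end{theorem}

For example, if $k=8$, then the exponents for $\ell=8,9,10,11$ are $7,6,5,4$, and the exponent is $4$ for every larger $\ell$. For $k=3$ and every $\ell\ge5$ it is $3/2$, which answers the question of~\cite{GLN} negatively. For even $k$, the theorem covers every $\ell$. For odd $k$, it omits the single value $\ell=(3k-1)/2$. There we only prove that the exponent lies between $k/2$ and $(k+1)/2$.

The lower bound with exponent $k/2$ does not require $k$ or $\ell$ to be fixed.

\begin{theorem}\label{thm:robust}
There is an absolute constant $c$ such that, for all $2\le k\le\ell$ and all $n\ge2$ with $n\ge(\ell\log n)^c$, there are treewidth-$k$-distinguishable graphs $G_1,G_2$ of order $n$ for which both $r_\ell(G_1,G_2)$ and $\log s_\ell(G_1,G_2)$ are at least
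\[ \left(\frac{n}{(\ell\log n)^c}\right)^{k/2}. \]
\end{theorem}

Our graphs encode linear systems over $\FF_2$. A refutation of such a system has to derive a long sequence of equations, each concerning a $k$-set of points. If a few of these $k$-sets sum to zero, then additional pebbles give a shortcut. Such sums are unavoidable once there are many more than $n^{k/2}$ sets~\cite{NV,HKM}, and this explains the exponent. For the lower bound, the $k$-sets should therefore form a nearly extremal expander. But the system has only about $n$ equations, so it cannot list them.

We instead place the $k$-sets on the nodes of a binary tree, where passing to a child applies a fixed permutation to the points. Randomly chosen permutations give an expander with $n^{k/2}/(\log n)^{O(1)}$ sets. A depth-first traversal of the tree can be described by $O(\log n)$ rules, none of which needs to look at the current $k$-set. To show that the traversal cannot be cut short, we attach weighted \emph{certificates} to derived equations. One weight function bounds both size and rounds.

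Several ingredients have precedents. Coprime periods were introduced in~\cite{GLNS}, and our gates are related to the layered expanders of~\cite{GLN}. Simulating a computation whose addresses are spread over $k$ pebbles and changed coordinate-wise also underlies the time lower bounds in~\cite{OpenAI}. Expanders generated recursively from small random tables appear in hashing~\cite{CPT}. Our upper bounds build on the method of chains of matrix algebras~\cite{LPS,GLN,DN}. For odd $k$ we combine it with the Cauchy-Schwarz trick for even covers (see~\cite{HKM}) and a determinant potential.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:cfi} reduces both lower bounds to the size of narrow refutations. Section~\ref{sec:programs} defines \emph{programs} on $k$-sets and turns them into linear systems. Section~\ref{sec:certificates} introduces certificates and gives two conditions under which a long-running program forces large refutations. Section~\ref{sec:lower} constructs programs that meet these conditions. Section~\ref{sec:upper} proves the upper bounds and can be read independently of Sections~\ref{sec:cfi} to~\ref{sec:lower}.

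\section{Preliminaries}\label{sec:prelims}

We write $[m]$ for $\{1,\dots,m\}$ and $\log$ for the binary logarithm. Graphs are finite, simple, and uncolored. Throughout, $2\le k\le\ell$ and $w:=\ell+1$.

\paragraph{Sets.}
A $k$-set is a set of size $k$. The symmetric difference of sets is written $A+B$. For a family $C$ of sets, its \defining{boundary} is $\partial C:=\sum_{z\in C}z$. Permutations act on sets and on families element-wise.

\paragraph{The Weisfeiler-Leman Algorithm.}
Let $\bar u[i/v]$ be the tuple $\bar u$ with its $i$-th entry replaced by $v$. The algorithm $k$-WL starts with the coloring $\chi_0$ of $k$-tuples by their isomorphism types. The color $\chi_{r+1}(\bar u)$ consists of $\chi_r(\bar u)$ and the multiset of the tuples $(\chi_r(\bar u[1/v]),\dots,\chi_r(\bar u[k/v]))$ over all vertices $v$. Two graphs are distinguished if some color occurs a different number of times in them.

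\paragraph{The Bijective Pebble Game.}
The game is played with $w$ pairs of pebbles on graphs $G_1,G_2$ of equal order. In each round, Spoiler picks up a pair and Duplicator names a bijection $V(G_1)\to V(G_2)$. Spoiler then puts the pair on a vertex and its image. Spoiler wins as soon as the pebbles do not define a partial isomorphism.

\begin{theorem}[\cite{CFI,Hella,Dvorak,DGR}]\label{thm:known}
For $k\ge2$ and graphs of equal order, the following are equivalent: the graphs are treewidth-$k$-distinguishable; $k$-WL distinguishes them; Spoiler wins the bijective $(k+1)$-pebble game on them. The required numbers of iterations and rounds differ by at most $k$.
\end{theorem}

\paragraph{Linear Systems.}
An equation $\varphi=b$ over $\FF_2$ is viewed as the vector $(\varphi,b)$. A \defining{system} is a finite set of equations, each using at least one variable. We write $\vars{e}$ and $\vars{P}$ for the variables of an equation $e$ and of a set $P$ of equations. The system $S^0$ arises from $S$ by setting all right-hand sides to zero, and its equations keep their names. We use the following basic fact. An assignment to a set $X$ of variables extends to a solution of a linear space of equations if it satisfies all members of the space that use only variables from $X$.

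\section{CFI-Like Graphs and Narrow Refutations}\label{sec:cfi}

The graph $\CFI{S}$ of a system $S$ has a vertex $(e,\alpha)$ for every $e\in S$ and every solution $\alpha\colon\vars{e}\to\FF_2$ of $e$. We call $e$ the \defining{origin} of this vertex. Two vertices $(e,\alpha)$ and $(e',\alpha')$ are adjacent if $e\ne e'$, the two equations share a variable, and $\alpha$ and $\alpha'$ agree on all shared variables. If every equation has at most three variables, then $\CFI{S}$ and $\CFI{S^0}$ have the same order, which is at most $4|S|$.

\begin{definition}[Derivation]
A \defining{line} is a pair $(P,f)$ of a \defining{bag} $P\subseteq S$ and an equation $f$ with $\vars{f}\subseteq\vars{P}$. A \defining{derivation} is a rooted tree of lines formed by the following rules.
\begin{description}
\item[Axiom.] The line $(P,f)$ may be a leaf if $f\in P$ or $f$ is $0=0$.
\item[Sum.] From $(P,f)$ and $(P,f')$ infer $(P,f+f')$.
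\item[Move.] From $(P,f)$ infer a line $(P',f)$ with $P\subseteq P'$ or $P'\subseteq P$.
\end{description}
Its \defining{width} is the largest size of a bag, and its \defining{size} is the number of leaves. A \defining{refutation} is a derivation of $(\emptyset,0=1)$.
\end{definition}

The next lemma is of a standard kind. The counting argument in its proof follows Roberson~\cite{Roberson}.

\begin{lemma}\label{lem:cfi}
Let every equation of $S$ have at most three variables. Let $G_1$ and $G_2$ arise from $\CFI{S^0}$ and $\CFI{S}$ by adding the same number of isolated vertices.
\begin{enumerate}
\item If $S$ has a refutation of width at most $k+1$, then $G_1$ and $G_2$ are treewidth-$k$-distinguishable.
\item If every refutation of $S$ of width at most $w$ has size at least $2^T$, then $\log s_\ell(G_1,G_2)\ge T$ and $r_\ell(G_1,G_2)\ge T/\log(3w+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
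If a graph distinguishes $G_1$ and $G_2$, then so does one of its components, and this component has an edge. So the added vertices are irrelevant for homomorphism counts, and we ignore them.

Let $\Gamma$ be the graph on $S$ in which distinct equations are adjacent if they share a variable. For a homomorphism $\psi\colon H\to\Gamma$, define a system $S_\psi$ as follows. It has a variable $(x,K)$ for every variable $x$ of $S$ and every component $K$ of the subgraph of $H$ induced by $\{v\mid x\in\vars{\psi(v)}\}$. For every $v\in V(H)$, it has a copy $e_v$ of $\psi(v)$ in which each $x$ is replaced by the variable $(x,K)$ with $v\in K$. The homomorphisms $H\to\CFI{S}$ whose origins are given by $\psi$ correspond to the solutions of $S_\psi$. Likewise, those to $\CFI{S^0}$ correspond to the solutions of $S_\psi^0$. A linear system has either no solution or as many as its homogeneous version. Hence $H$ distinguishes the two graphs if and only if some $S_\psi$ is inconsistent.

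\emph{Part 1.} Given the refutation, let $H$ have a vertex $v$ for every equation $e$ and every maximal subtree on which $e$ belongs to the bag, and set $\psi(v):=e$. Join two vertices if their subtrees meet and their equations are adjacent in $\Gamma$. The refutation is then a tree-decomposition of $H$ of width at most $k$. A solution of $S_\psi$ would give, at each line $(P,f)$, an assignment to $\vars{P}$ that satisfies $P$. The assignments at adjacent lines would agree on the variables of the smaller bag. By induction, each would satisfy the equation of its line, which is impossible at the root.

\emph{Part 2, size.} Let $H$ be a distinguishing graph with a rooted tree-decomposition of width at most $\ell$ and bags $\beta(t)$. There are $\psi$ and $A\subseteq V(H)$ such that the equations $e_v$ with $v\in A$ sum to $0=1$. Assign each $v\in A$ to a node whose bag contains it. Let $\hat f_t$ be the sum of the $e_v$ assigned to the subtree rooted at $t$, and let $f_t$ be its image under $(x,K)\mapsto x$.

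Suppose $(x,K)$ occurs in $\hat f_t$, and let $t'$ be the parent of $t$. Since $(x,K)$ cancels in the total sum, $K$ contains a vertex assigned inside the subtree and one assigned outside. As $K$ is connected, it meets $\beta(t)\cap\beta(t')$. So $f_t$ can be moved from the bag $\psi(\beta(t))$ via $\psi(\beta(t)\cap\beta(t'))$ to $\psi(\beta(t'))$. Summing up along the tree gives a refutation of width at most $w$ and size $|A|\le|V(H)|$.

\emph{Part 2, rounds.} For a bag $P$ with $|P|\le w$, let $D_r(P)$ be the span of all $f$ such that $(P,f)$ has a derivation of width at most $w$ and size at most $(3w+1)^r$. This space grows with $r$ and with $P$. Its dimension is at most $3w+1$, so each member is a sum of at most $3w+1$ generators. Therefore, if $P\subseteq P'$, every member of $D_r(P')$ that uses only variables from $\vars{P}$ lies in $D_{r+1}(P)$.

Suppose that no refutation of width at most $w$ has size at most $(3w+1)^r$. We show that Duplicator survives $r$ rounds. Let $P$ be the set of origins of the pebbled vertices. When $j$ rounds remain, Duplicator holds a solution $\alpha$ of $D_j(P)$ such that all pebble pairs have the form $(e,\beta)\mapsto(e,\beta+\alpha|_{\vars{e}})$. Such a position is a partial isomorphism, and the empty position satisfies the invariant. When Spoiler picks up a pair, restrict $P$ and $\alpha$ accordingly. By the previous paragraph, for every $e\in S$ the assignment $\alpha$ extends to a solution $\alpha_e$ of $D_{j-1}(P\cup\{e\})$. The bijection that maps $(e,\beta)$ to $(e,\beta+\alpha_e|_{\vars{e}})$ and fixes the added vertices maintains the invariant.
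\end{proof}

Our systems will have long equations. The system $\spl(S)$ replaces each equation $y_1+\dots+y_m=b$ of $S$ by the \defining{pieces}
\[ p_0=0,\qquad p_j=p_{j-1}+y_j\quad(j\in[m]),\qquad p_m=b, \]
where $p_0,\dots,p_m$ are fresh variables.

\begin{lemma}\label{lem:split}
Every refutation of $\spl(S)$ yields a refutation of $S$ of no larger width and size.
\end{lemma}

\begin{proof}
Substitute $y_1+\dots+y_j$ for $p_j$, and replace every piece in a bag by the equation it comes from. Lines remain lines, and sums and moves remain valid. Each piece turns into $0=0$ or into its original equation.
\end{proof}

\section{Programs and Their Equation Systems}\label{sec:programs}

A program derives facts of the form ``the $k$-set $z$ has been reached in state $s$''. Its rules act on the points of $z$ separately, which is why they have a short description.

\begin{definition}[Program]
A \defining{program} consists of a finite set $U$ of \defining{points}, a finite set of \defining{states} including two distinct states $\start$ and $\goal$, two $k$-sets $z_\start,z_\goal\subseteq U$, and a finite set of \defining{rules}. A rule has a \defining{head} state $s$, a \defining{domain} $D\subseteq U$, and one or two \defining{premises} $(s_i,\sigma_i)$, where $s_i$ is a state and $\sigma_i$ is a permutation of $U$. The states occurring in a rule are pairwise distinct. No rule has head $\start$ or has $\goal$ in a premise.

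The \defining{time} $t(s,z)$ of a state $s$ and a $k$-set $z$ is defined in stages. We set $t(\start,z_\start):=0$. A pair $(s,z)$ that has no time yet gets time $t+1$ if some rule with head $s$ has $z\subseteq D$ and $t(s_i,\sigma_iz)\le t$ for all its premises. All remaining pairs have time $\infty$. We require that $z_\goal$ is the one and only $k$-set of finite time in state $\goal$, and call $T:=t(\goal,z_\goal)$ the \defining{running time}. We write $Z_s:=\{z\mid t(s,z)<T\}$.
\end{definition}

Fix a program with $R$ rules and a prime $q\ge\max\{5w,R\}$. We use $q^2$ copies of every state. A \defining{slot} is a pair $a=(s,c)$ of a state $s$ and an index $c\in\FF_q^2$. A \defining{gate} is a pair $g=(\rho,c)$ of a rule $\rho$ and an index $c\in\FF_q^2$. There are at most $q^3$ gates, so we can give them distinct polynomials over $\FF_q$ of degree at most two. Let $N(g)\subseteq\FF_q^2$ be the graph of the polynomial of $g$. Then
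\[ |N(g)|=q\qquad\text{and}\qquad|N(g)\cap N(g')|\le2\quad\text{for }g\ne g'. \]
If $\rho$ has head $s$ and premises $(s_i,\sigma_i)$, then the \defining{output slot} of $g=(\rho,c)$ is $o(g):=(s,c)$. Its \defining{input slots} for the $i$-th premise form the set $\In_i(g):=\{s_i\}\times N(g)$.

There is a variable $x_a(u)$ for every slot $a$ and every point $u$. For $W\subseteq U$, we set $x_a(W):=\sum_{u\in W}x_a(u)$ and
\[ E_g(W):=x_{o(g)}(W)+\sum_i\sum_{a\in\In_i(g)}x_a(\sigma_iW). \]
Fix a slot $a^*$ of the state $\goal$. The \defining{system of the program} consists of
\begin{itemize}
\item the \defining{gate equation} $E_g(\{u\})=0$ for every gate $g$ and every $u$ in the domain of its rule,
\item the \defining{start equation} $x_a(z_\start)=0$ for every slot $a$ of the state $\start$, and
\item the \defining{goal equation} $x_{a^*}(z_\goal)=1$.
\end{itemize}
Call this system $S$. When forming $\spl(S)$, we order the variables of all equations of a gate in the same way according to their slots, with the output slot last. Note that
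\begin{equation}\label{eq:order}
|\spl(S)|=O(Rq^3|U|).
\end{equation}

\begin{lemma}\label{lem:narrow}
The system $\spl(S)$ has a refutation of width at most $k+1$.
\end{lemma}

\begin{proof}
All derivations in this proof have width at most $k+1$. Call an equation $f$ with at most $k$ variables \emph{available} if some line $(P,f)$ is derivable. Then every line $(P',f)$ with $|P'|\le k+1$ is derivable. Indeed, shrink $P$ so that it keeps only one chosen equation for each variable of $f$. Exchange these for equations of $P'$ one variable at a time, and finally enlarge the bag to $P'$.

Let $y_1+\dots+y_k=b$ be a start or goal equation. For $j=1,\dots,k$ in turn, we derive $y_1+\dots+y_j+p_j=0$ in a bag consisting of the piece $p_j=p_{j-1}+y_j$ and one equation for each of $y_1,\dots,y_{j-1}$. For $j<k$ this equation has at most $k$ variables, so it can be carried over to the next bag. Adding $p_k=b$ at the end shows that $y_1+\dots+y_k=b$ is available.

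We claim that $x_a(z)=0$ is available for every slot $a=(s,c)$ and every $z$ with $t(s,z)<\infty$. We use induction on the time, the case of time $0$ being settled. Let $\rho$ be a rule that gives $(s,z)$ its time, and consider the equations $E_g(\{u\})=0$ for $g=(\rho,c)$ and $u\in z$. Say that each has $m$ variables. Let $Y_j$ be the sum of their $j$-th variables, and let $Q_j$ be the sum of their auxiliary variables $p_j$. The equations $Q_0=0$ and $Q_m=0$ are sums of $k$ pieces and hence available. By induction, $Y_j=0$ is available for $j<m$. The equation $Q_j=Q_{j-1}+Y_j$ is a sum of $k$ pieces, and the bag of these pieces contains all variables of $Q_{j-1}$, $Q_j$, and $Y_j$. So we obtain $Q_1=0,\dots,Q_{m-1}=0$ one after the other, and then $Y_m=0$. This is the equation $x_a(z)=0$.

Thus both $x_{a^*}(z_\goal)=0$ and $x_{a^*}(z_\goal)=1$ are available, and their sum is $0=1$.
\end{proof}

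\section{Certificates for Size Lower Bounds}\label{sec:certificates}

We keep the program and its unsplit system $S$ fixed. In this section, all bags have size at most $w$. Our aim is to show that refutations of $S$ have size at least $2^T$. A certificate writes an equation in terms of gate equations and of facts that the program derives. Using a fact of time $t$ costs $2^t$.

\begin{definition}[Certificate]
A \defining{certificate} for an equation $\varphi=b$ consists of a subset $W_g$ of the domain of the rule of $g$ for every gate $g$, and of a family $C_a$ of $k$-sets of finite time in state $s$ for every slot $a=(s,c)$, such that
\begin{equation}\label{eq:cert}
\varphi+b\cdot x_{a^*}(z_\goal)=\sum_gE_g(W_g)+\sum_ax_a(\partial C_a).
\end{equation}
Its \defining{weight} is $\sum_{a=(s,c)}\sum_{z\in C_a}2^{t(s,z)}$. It is \defining{light} if its weight is less than $2^T$.
\end{definition}

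In a light certificate, $C_a\subseteq Z_s$ for every slot $a=(s,c)$. In particular, $C_a$ is empty in the slots of $\goal$. Certificates can be added by taking symmetric differences, and the weight is subadditive. Every axiom has an obvious certificate of weight at most $1$. It is given by $W_g=\{u\}$ for a gate equation and by $C_a=\{z_\start\}$ for a start equation, with all other sets empty. For the goal equation and for $0=0$, all sets are empty.

For a bag $P$, let $P_g$ be the set of points $u$ such that $E_g(\{u\})=0$ belongs to $P$, and let $P_a:=\{u\mid x_a(u)\in\vars{P}\}$. The gate $g$ is \defining{active} in $P$ if $P_g\ne\emptyset$. An input slot of an active gate $g$ is \defining{private} if no equation of $P$ other than those of $g$ has a variable in this slot.

The states of a rule are distinct. Hence an equation of another gate has variables in at most two slots of $\In_i(g)$. A start or goal equation has variables in only one slot. So \emph{at most $2w$ of the $q$ slots in $\In_i(g)$ are not private}. Private slots let us read off $W_g$. Suppose that $W_{g'}=\emptyset$ for all gates $g'$ that are inactive in $P$, and that $\vars{\varphi}\subseteq\vars{P'}$ for some $P'\subseteq P$. Comparing coefficients in~\eqref{eq:cert} then gives
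\begin{equation}\label{eq:private}
W_g+\sigma_i^{-1}\partial C_a\subseteq P'_g\qquad\text{for every slot }a\in\In_i(g)\text{ that is private in }P.
\end{equation}

To \defining{fire} a $k$-set $z$ at $g$ means to replace $W_g$ by $W_g+z$, the family $C_{o(g)}$ by $C_{o(g)}+\{z\}$, and $C_a$ by $C_a+\{\sigma_iz\}$ for all $i$ and all $a\in\In_i(g)$.

\begin{lemma}[Firing Lemma]\label{lem:fire}
Let $g$ be active in $P$, and let $z$ be a $k$-set in the domain of its rule. Assume that $\sigma_iz\in C_a$ for every premise $i$ and every private slot $a\in\In_i(g)$. Then firing $z$ at $g$ yields a certificate for the same equation of no larger weight.
\end{lemma}

\begin{proof}
The times $t_i:=t(s_i,\sigma_iz)$ are finite, so $z$ has time at most $1+\max_it_i$ in the head state. Identity~\eqref{eq:cert} is preserved by the definition of $E_g$. For each premise, at least $q-2w$ slots lose weight $2^{t_i}$ and at most $2w$ slots gain it. As $q-4w\ge2$, the weight changes by at most $2^{1+\max_it_i}-\sum_i(q-4w)2^{t_i}\le0$.
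\end{proof}

We will declare certain certificates to be \emph{normal} for a bag, in two different ways. Both times we conclude with the following lemma.

\begin{lemma}\label{lem:scheme}
Assume that normal certificates have the following properties.
\begin{enumerate}
\item If a certificate is normal for $P$, then $W_g=\emptyset$ for all gates $g$ that are inactive in $P$.
\item The obvious certificate of an axiom is normal for its bag.
\item If the premises of a sum or move have normal certificates of total weight $\mu<2^T$, then its conclusion has a normal certificate of weight at most $\mu$.
\end{enumerate}
Then every refutation of $S$ of width at most $w$ has size at least $2^T$.
\end{lemma}

\begin{proof}
Otherwise, induction shows that $(\emptyset,0=1)$ has a light normal certificate. All its sets $W_g$ are empty, so~\eqref{eq:cert} gives $\partial C_{a^*}=z_\goal$. But $C_{a^*}$ is empty in a light certificate.
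\end{proof}

\subsection{Separated Programs}

A program is \defining{separated} if every rule has one premise and $|z\cup z'|>w$ for all distinct $z,z'$ in the same family $Z_s$. So two sets reached in the same state cannot be pebbled at once.

\begin{lemma}\label{lem:separated}
If the program is separated, then every refutation of $S$ of width at most $w$ has size at least $2^T$.
\end{lemma}

\begin{proof}
Call a certificate normal for $P$ if $W_g\subseteq P_g$ for all $g$, and $z\subseteq P_a$ for all $a$ and all $z\in C_a$. The first two conditions of Lemma~\ref{lem:scheme} hold, and normality is preserved by sums and by enlarging the bag.

A light normal certificate has $|C_a|\le1$ for all $a$. This is clear for the slots of $\start$ and $\goal$. In any other slot, each equation has at most one variable, so $|P_a|\le w$ and separation applies.

It remains to remove a single equation from $P$, which gives a bag $P'$. We first arrange that $W_g\subseteq P'_g$ for all $g$. This can fail only if the removed equation is $E_g(\{u\})=0$ with $u\in W_g$. Let $\sigma$ be the permutation in the premise of $g$. By~\eqref{eq:private}, every private input slot $a$ of $g$ satisfies $\sigma u\in\partial C_a$. So $C_a$ consists of one set, which contains $\sigma u$ and lies in $P_a=\sigma P_g$. Since $|P_g|\le w$, separation shows that this is the same set $\sigma z$ for all private slots. We have $u\in z\subseteq P_g$. Firing $z$ at $g$ therefore keeps the certificate normal for $P$ and removes $u$ from $W_g$. By Lemma~\ref{lem:fire}, the weight does not increase.

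Now $\varphi$ and all the forms $E_g(W_g)$ use only variables from $\vars{P'}$. By~\eqref{eq:cert}, we get $\partial C_a\subseteq P'_a$ for every slot $a\neq a^*$. As $|C_a|\le1$ and $C_{a^*}=\emptyset$, the certificate is normal for $P'$.
\end{proof}

\subsection{Expanding Programs}

When $w$ is large, Spoiler can add up many facts, and we have to control these sums. A family $Z$ of sets is \defining{$(L,\lambda)$-expanding} if $|C|\le\lambda|\partial C|$ for all $C\subseteq Z$ with $|C|\le L$. A program is $(L,\lambda)$-expanding if all its rules have domain $U$, and the following families are $(L,\lambda)$-expanding: the family $Z_s$ for every state $s$, and the family $Z_\rho:=\bigcup_i\sigma_i^{-1}Z_{s_i}$ for every rule $\rho$.

\begin{lemma}\label{lem:expanding}
Let $\lambda\ge1$ and $L\ge16q\lambda^2w^3$. If the program is $(L,\lambda)$-expanding, then every refutation of $S$ of width at most $w$ has size at least $2^T$.
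\end{lemma}

\begin{proof}
Set $M:=4q\lambda^2w^2$, so that $4Mw\le L$. Call a certificate normal for $P$ if $W_g=\emptyset$ for all inactive gates and $|C_a|\le M$ for all slots. The first two conditions of Lemma~\ref{lem:scheme} hold, and enlarging the bag is harmless. The following claim covers both sums and shrinking moves.

\emph{Let $(P',f)$ be a line and $P'\subseteq P$. Suppose $f$ has a light certificate in which $W_g=\emptyset$ for all $g$ inactive in $P$, and $|C_a|\le2M$ for all $a$. Then $f$ has a certificate of no larger weight that is normal for $P'$.}

Let $g=(\rho,c)$ be active in $P$. For each private slot $a\in\In_i(g)$, set $B_a:=\sigma_i^{-1}C_a\subseteq Z_\rho$. Let $a$ and $a'$ be two private slots of $g$, possibly of different premises. By~\eqref{eq:private}, we have $\partial(B_a+B_{a'})\subseteq P'_g$. Since $|B_a+B_{a'}|\le4M\le L$, expansion gives
\[ |B_a+B_{a'}|\le\lambda|P'_g|. \]
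Let $K_g$ be the intersection of the $B_a$ over all private slots of $g$, and fix one such slot $a_0$. There are at most $2q$ private slots, so $|B_{a_0}\setminus K_g|\le2q\lambda|P'_g|$.

For every gate $g$ active in $P$, fire all members of $K_g$ at $g$. Firing at one gate does not touch the private slots of another. So Lemma~\ref{lem:fire} applies each time, and the weight does not increase. The new set $W_g$ is
\[ W_g+\partial K_g=(W_g+\partial B_{a_0})+\partial(B_{a_0}\setminus K_g). \]
By~\eqref{eq:private}, it has size at most $(1+2q\lambda k)|P'_g|$. In particular, it is empty if $g$ is inactive in $P'$.

At most $w$ gates have fired, each at most $2M$ times. Hence the new families satisfy $|C_a|\le2M+2Mw\le L$. For a slot $a$ of $\goal$, the family $C_a$ is still empty. For any other slot, we have $|P'_a|\le w+k$, and~\eqref{eq:cert} applied to the new certificate gives
\[ |\partial C_a|\le|P'_a|+\sum_g|W_g|\le w+k+(1+2q\lambda k)w\le4q\lambda w^2. \]
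Expansion of $Z_s$ now yields $|C_a|\le M$.
\end{proof}

\section{The Lower Bounds}\label{sec:lower}

By Lemmas~\ref{lem:cfi}, \ref{lem:split}, \ref{lem:narrow}, \ref{lem:separated}, and~\ref{lem:expanding}, it remains to find small programs with large running time that are separated or expanding. Such a program gives treewidth-$k$-distinguishable graphs of any order $n\ge4|\spl(S)|$ with
\begin{equation}\label{eq:summary}
\log s_\ell(G_1,G_2)\ge T\qquad\text{and}\qquad r_\ell(G_1,G_2)\ge T/\log(3w+1).
\end{equation}
We write rules as implications. For example, $s_1(z)\Rightarrow s(\pi z)$ is the rule with head $s$ and premise $(s_1,\pi^{-1})$. The domain is $U$ unless stated otherwise.

\subsection{Few Additional Dimensions}

\begin{lemma}\label{lem:lower-few}
For fixed $k\le\ell\le2k-2$, both $\Rounds_{k,\ell}(n)$ and $\log\Size_{k,\ell}(n)$ are $\Omega(n^{2k-1-\ell})$.
\end{lemma}

\begin{proof}
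Set $d:=2k-1-\ell$, so $1\le d<k$. For an integer $p\ge 2$, Bertrand's postulate gives distinct primes $p_1,\dots,p_k$ between $p$ and $2^kp$. Let $U$ be the disjoint union of the groups $\mathbb{Z}/p_i\mathbb{Z}$, and let $\pi$ add $1$ in each of them. Let $z_t$ consist of the $k$ residues of $t$, and set $m:=p^d-1$. The program has $z_\start=z_0$, $z_\goal=z_m$, two further states $A$ and $B$, and the rules
\[ \start(z)\Rightarrow A(z),\qquad A(z)\Rightarrow B(z),\qquad B(z)\Rightarrow A(\pi z),\qquad A(z)\Rightarrow\goal(z). \]
The last rule has domain $z_m$.

For $0\le t<t'\le m$, fewer than $d$ of the primes divide $t'-t$. Hence $|z_t\cup z_{t'}|\ge2k-d+1>w$. In particular, $z_0,\dots,z_m$ are distinct. So $t(A,z_t)=2t+1$ for $t\le m$, and $T=2m+2=2p^d$. Every $Z_s$ is contained in $\{z_0,\dots,z_m\}$, and thus the program is separated. We can take $q$ to be constant, so $|\spl(S)|=O(p)$ by~\eqref{eq:order}. Choose $p=\Theta(n)$ and apply~\eqref{eq:summary}.
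\end{proof}

\subsection{An Expander with a Short Description}

Given permutations $\pi_1,\dots,\pi_h$ of $[m]$, we attach a $k$-set $z_x$ to every binary string $x$ of length at most $h$. The empty string gets $[k]$. For $x$ of length $j<h$, we set
\[ z_{x0}:=z_x\qquad\text{and}\qquad z_{x1}:=\pi_{j+1}z_x. \]

\begin{lemma}\label{lem:expander}
Let $h\ge1$, $L\ge2$, $\theta:=2^{2(h+4)/k}$, and $m\ge k^2Lh\theta$. There are permutations such that the sets $z_x$ with $x\in\{0,1\}^h$ are distinct and form an $(L,h+4)$-expanding family.
\end{lemma}

\begin{proof}
For $C\subseteq\{0,1\}^j$, let $\col(C):=k|C|-|\bigcup_{x\in C}z_x|$ be its number of collisions. For $y>0$, define
\[ \Phi_j(y):=\sum_{C\subseteq\{0,1\}^j,\ |C|\le L}y^{|C|}\,\theta^{\col(C)}. \]
Suppose that $\pi_1,\dots,\pi_j$ are fixed, and choose $\pi=\pi_{j+1}$ uniformly at random. Split a set $C\subseteq\{0,1\}^{j+1}$ of size at most $L$ according to the last bit. Deleting this bit gives sets $C_0,C_1\subseteq\{0,1\}^j$. With $A_b:=\bigcup_{x\in C_b}z_x$, we have
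\[ \col(C)=\col(C_0)+\col(C_1)+|A_0\cap\pi A_1|. \]
Every $B\subseteq A_1$ satisfies $\Pr[\pi B\subseteq A_0]\le(|A_0|/m)^{|B|}\le(kL/m)^{|B|}$. Therefore
\[ \EE\,\theta^{|A_0\cap\pi A_1|}=\sum_{B\subseteq A_1}(\theta-1)^{|B|}\Pr[\pi B\subseteq A_0]\le\Bigl(1+\frac{\theta kL}{m}\Bigr)^{k|C_1|}\le\mathrm{e}^{|C_1|/h}. \]
Summing over $C$ gives $\EE\,\Phi_{j+1}(y)\le\Phi_j(\mathrm{e}^{1/h}y)^2$.

Set $y_j:=2^{-h}\mathrm{e}^{-j/h}$. We can thus choose the permutations one after the other so that $\Phi_{j+1}(y_{j+1})\le\Phi_j(y_j)^2$. Since $\Phi_0(y_0)=1+2^{-h}$, we obtain $\Phi_h(y_h)\le(1+2^{-h})^{2^h}\le\mathrm{e}$.

Let $C\subseteq\{0,1\}^h$ with $1\le|C|\le L$. Its term in $\Phi_h(y_h)$ is at most $\mathrm{e}$, so
\[ \theta^{\col(C)}\le\mathrm{e}\cdot(\mathrm{e}\,2^h)^{|C|}\le2^{(h+3)|C|}. \]
This means $2\col(C)\le k|C|(h+3)/(h+4)$. The number of points that lie in $z_x$ for exactly one $x\in C$ is at least $k|C|-2\col(C)\ge k|C|/(h+4)$. The case $|C|=2$ shows that the sets are distinct, and the general case shows expansion.
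\end{proof}

\subsection{Traversing the Expander}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Let $h\ge1$ be a parameter, and let $q$ be the least prime with $q\ge\max\{5w,3h+1\}$. Set $\lambda:=h+4$ and $L:=16q\lambda^2w^3$. Take the permutations of Lemma~\ref{lem:expander} on $U:=[m]$, where $m:=\lceil k^2Lh\theta\rceil$.

The program has states $\inn_j$ and $\out_j$ for $0\le j\le h$. We set $\start:=\inn_0$, $\goal:=\out_0$, and $z_\start=z_\goal:=[k]$. There are $3h+1$ rules, where $j$ ranges over $0\le j<h$:
\begin{align*}
\inn_j(z)&\Rightarrow\inn_{j+1}(z),\\
\inn_j(z)\wedge\out_{j+1}(z)&\Rightarrow\inn_{j+1}(\pi_{j+1}z),\\
\inn_j(z)\wedge\out_{j+1}(\pi_{j+1}z)&\Rightarrow\out_j(z),\\
\inn_h(z)&\Rightarrow\out_h(z).
\end{align*}
They enter the left child of a node, enter its right child once the left one is finished, leave the node once the right child is finished, and leave a leaf.

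Let $Y_j:=\{z_x\mid x\in\{0,1\}^j\}$. By induction on the time, only members of $Y_j$ have finite time in $\inn_j$ and $\out_j$. Strings of the same length have distinct sets, because appending zeros does not change the set. List the pairs $(\inn_{|x|},z_x)$ and $(\out_{|x|},z_x)$ in the order in which a depth-first traversal enters and leaves the nodes $x$. Every pair but the first is the conclusion of exactly one rule instance whose premises are in the list. These premises occur earlier, and one of them is the immediate predecessor. So the time of a pair is its position in the list, and
\[ T=2(2^{h+1}-1)-1\ge2^{h+1}. \]

We have $Y_j\cup\pi_{j+1}Y_j=Y_{j+1}\subseteq Y_h$. So every $Z_s$ lies in $Y_h$, and so does $Z_\rho$ for the first and the last kind of rule. For the second and third kind, $Z_\rho$ lies in $\pi_{j+1}Y_{j+1}$ and $\pi_{j+1}^{-1}Y_{j+1}$, respectively. Expansion is inherited by subfamilies and invariant under permutations of the points. Hence the program is $(L,\lambda)$-expanding, and~\eqref{eq:summary} applies.

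It remains to choose $h$. All of $h$, $\lambda$, $k$, and $w$ are $O(q)$, and $\theta\le16\cdot2^{2h/k}$. So~\eqref{eq:order} gives $|\spl(S)|=O(q^{13}2^{2h/k})$, with an absolute implied constant. If $h\le\frac k2\log n$, then $q=O(\ell\log n)$. In that case $4|\spl(S)|\le c_0(\ell\log n)^{13}2^{2h/k}$ for an absolute constant $c_0\ge1$. Set
\[ B:=\frac{n}{c_0(\ell\log n)^{13}}\qquad\text{and}\qquad h:=\Bigl\lfloor\frac k2\log B\Bigr\rfloor. \]
For a large enough constant $c$, the assumption on $n$ ensures $B\ge2$ and thus $h\ge1$. We get graphs of order $n$, and $T\ge B^{k/2}$. Since $k/2\ge1$, both bounds in~\eqref{eq:summary} are at least $(B/\log(3w+1))^{k/2}$. The theorem follows for a large enough $c$.
\end{proof}

\section{The Upper Bounds}\label{sec:upper}

In this section, $k$ and $\ell$ are fixed, and $G_1,G_2$ are treewidth-$k$-distinguishable graphs of order $n$. We study complex-valued functions on $\Omega_p:=V(G_1)^p\sqcup V(G_2)^p$. All spaces of functions that occur are spanned by real functions. We use the standard inner product for functions and also for matrices, and $\|\cdot\|$ denotes the associated norm.

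\subsection{Terms and Closed Spaces}

We measure size and rounds together, using a version of the tensor language of~\cite{GR}. A \defining{term} in the variables $x_1,\dots,x_w$ is built from \defining{atoms} by binary products and summations $\sum_{x_i}$ over all vertices. The atoms are the constant $1$ and the indicator functions of $x_i=x_j$ and of adjacency of $x_i$ and $x_j$. The \defining{height} of a term is the height of its syntax tree. A function on $\Omega_p$ has height at most $d$ if, as a function of $x_1,\dots,x_p$, it is a linear combination of terms of height at most $d$. A space has height at most $d$ if all its members do.

We often rename the arguments of a bounded number of functions, multiply the functions, and sum out some variables. If at most $w$ variables are involved, this increases the height by $O(1)$.

For a space $\cM$ of functions on $\Omega_k$, let $\step(\cM)$ be spanned by the following functions and all permutations of their arguments: the atoms in $x_1,\dots,x_k$, the members of $\cM$, pointwise products of two members, and the functions
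\[ \bar u\mapsto\sum_v\prod_{i\in[k]}f_i(\bar u[i/v])\qquad\text{for }f_1,\dots,f_k\in\cM. \]
Since $k+1\le w$, applying $\step$ increases the height by $O(1)$. We call $\cM$ \defining{closed} if $\step(\cM)=\cM$.

\begin{lemma}\label{lem:height}
If some closed space has height at most $d$, then $r_\ell(G_1,G_2)\le d+w$ and $s_\ell(G_1,G_2)\le2^d+w$.
\end{lemma}

\begin{proof}
A closed space contains the constants and is closed under pointwise products. By interpolation, it contains the indicator functions of the level sets of its members. By induction on $r$, it therefore contains the indicator function of every color of $\chi_r$. By Theorem~\ref{thm:known}, one of these has different sums over $V(G_1)^k$ and $V(G_2)^k$. So some term of height at most $d$ has different sums over $V(G_1)^w$ and $V(G_2)^w$. Prefixing it with $w$ summations gives a term $\tau$ without free variables that has different values on the two graphs. It has height at most $d+w$ and at most $2^d+w$ summation signs.

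If Duplicator can survive $j$ more rounds from some position, then every term of height at most $j$ whose free variables are pebbled has the same value on both sides. This follows by induction, with Duplicator's bijection matching the summands of a summation. Hence $r_\ell(G_1,G_2)\le d+w$.

Form a graph with a vertex for each summation sign of $\tau$ and an edge for each equality or adjacency atom. Assign to each node of the syntax tree the at most $w$ summation signs that bind the variables there. This is a tree-decomposition of width at most $\ell$. Contracting the equality edges gives a graph $H$ of treewidth at most $\ell$. No adjacency edge becomes a loop, since otherwise $\tau$ would vanish on both graphs. The value of $\tau$ on $G_i$ is $\Hom(H,G_i)$.
\end{proof}

\subsection{One Factor of $n$ per Dimension}

By an \defining{algebra} we mean a subalgebra of $\CC^{N\times N}$ that contains the identity and is closed under conjugate transposition. Every algebra $\cA$ is isomorphic to a direct sum of full matrix algebras, say of orders $m_1,\dots,m_a$, with $\sum_im_i\le N$. Set $\nu(\cA):=2\sum_im_i-a$, so $1\le\nu(\cA)\le2N$.

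Chains of algebras have length $O(N)$~\cite{LPS}. The next lemma also bounds the work needed for each step of a chain. It serves to avoid a logarithmic factor, which for $\ell=k$ was first achieved in~\cite{DN}.

\begin{lemma}\label{lem:chain}
Let $\cA\subsetneq\cB$ be algebras and $\delta:=\nu(\cB)-\nu(\cA)$. Then $\delta\ge1$. If $\cB$ is generated by a space $X\supseteq\cA$, then it is spanned by products of at most $3(\delta^2+\delta)$ members of $X$.
\end{lemma}

\begin{proof}
Let the simple $\cA$-modules have dimensions $m_1,\dots,m_a$, and let $\cB$ have $b$ simple modules. Let $\Lambda_{ij}$ be the multiplicity of the $i$-th simple $\cA$-module in the $j$-th simple $\cB$-module. Set $r_j:=\sum_i\Lambda_{ij}$ and $E:=\sum_jr_j$. The matrix $\Lambda$ has no zero row or column, so $E\ge a$ and $E\ge b$. The $j$-th simple $\cB$-module has dimension $\sum_i\Lambda_{ij}m_i$. Hence
\[ \delta=2\sum_im_i\Bigl(\sum_j\Lambda_{ij}-1\Bigr)-(b-a)\ge(E-a)+(E-b). \]
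As an $\cA$-bimodule, the $j$-th summand of $\cB$ has composition length $r_j^2$, while $\cA$ has length $a$. So the length of $\cB/\cA$ is
\[ \sum_jr_j(r_j-1)+E-a\le(E-b+1)(E-b)+(E-a)\le\delta^2+\delta. \]
This length is positive, so $\delta\ge1$. Let $Y$ be the span of $\cA X\cA$. The chain of bimodules $\cA\subseteq Y\subseteq Y^2\subseteq\cdots$ increases strictly until it reaches $\cB$. Thus $\cB=Y^{\delta^2+\delta}$.
\end{proof}

\begin{lemma}\label{lem:upper-even}
If $1\le j\le k/2$ and $k+j\le w$, then some closed space has height $O(n^{k-j})$.
\end{lemma}

\begin{proof}
Write the arguments of a function on $\Omega_k$ as $(\bar x,\bar y,\bar z)$ with $|\bar y|=|\bar z|=j$. View the function as a block-diagonal matrix of order $N=2n^{k-j}$. It has one block for each graph and each $\bar x$, with rows $\bar y$ and columns $\bar z$. The identity is a product of atoms, and transposition permutes the arguments. A matrix product uses $k+j\le w$ variables.

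Let $\cA_0:=\CC I$, and let $\cA_{t+1}$ be the algebra generated by $\step(\cA_t)$. Once $\cA_{t+1}=\cA_t$, this space is closed. Before that, set $\delta_t:=\nu(\cA_{t+1})-\nu(\cA_t)\ge1$. Evaluate the products from Lemma~\ref{lem:chain} along balanced binary trees. This shows that passing from $\cA_t$ to $\cA_{t+1}$ increases the height by $O(\log(\delta_t+1))=O(\delta_t)$. Finally, $\sum_t\delta_t\le2N$.
\end{proof}

\subsection{The Exponent $k/2$ for Odd $k$}

For odd $k$, Lemma~\ref{lem:upper-even} stops at the exponent $(k+1)/2$. To gain another factor of $\sqrt n$, we pair each new function with all earlier ones. This produces many new matrices at once, and we need a potential that notices how many.

For a space $\mathcal{X}\subseteq\CC^{N\times N}$, set $J(\mathcal{X}):=\sum_eee^*$, where $e$ runs through an orthonormal basis of $\mathcal{X}$. For an algebra, this is the Watatani index of the trace~\cite{Watatani}, and its log-determinant plays a role like that of the entropy in~\cite{PP}. For a vector $v$, the number $v^*J(\mathcal{X})v$ is the squared Hilbert-Schmidt norm of the linear map $X\mapsto v^*X$ on $\mathcal{X}$. So $J(\mathcal{X})$ does not depend on the basis, and $J$ is additive over orthogonal sums. Every algebra $\cA$ thus satisfies $I/N=J(\CC I)\preceq J(\cA)\preceq J(\CC^{N\times N})=NI$ in the positive semidefinite order. Hence
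\begin{equation}\label{eq:range}
-N\ln N\le\ln\det J(\cA)\le N\ln N.
\end{equation}

\begin{lemma}\label{lem:potential}
Let $\cA\subseteq\cB$ be algebras. Let $H_1,\dots,H_r\in\cB$ be Hermitian and orthogonal to $\cA$, and assume $Q:=\sum_jH_j^2\preceq I$. Then $\ln\det J(\cB)-\ln\det J(\cA)\ge\tr(Q)/6$.
\end{lemma}

\begin{proof}
Write $J:=J(\cA)$, and let $\mathcal{X}$ be the orthogonal complement of $\cA$ in $\cB$. For $A,A'\in\cA$, we have $\langle H_jA,A'\rangle=\langle H_j,A'A^*\rangle=0$. So $(A_1,\dots,A_r)\mapsto\sum_jH_jA_j$ maps $\cA^r$ to $\mathcal{X}$. This map is a contraction because $Q\preceq I$. Composing $X\mapsto v^*X$ with a contraction does not increase its Hilbert-Schmidt norm. Therefore $\sum_jH_jJH_j\preceq J(\mathcal{X})$.

Let $Y:=\sum_j\xi_jH_j$ for independent uniformly random signs $\xi_j$. Then
\[ J(\cB)\succeq J+\sum_jH_jJH_j=\EE\bigl[(I+\mathrm{i}Y)J(I-\mathrm{i}Y)\bigr]. \]
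The function $\ln\det$ is monotone and concave on positive definite matrices. So $\ln\det J(\cB)\ge\ln\det J+\EE\ln\det(I+Y^2)$. We have $\EE\tr Y^2=\tr Q$. Using $|\tr(H_iH_jH_iH_j)|\le\tr(H_i^2H_j^2)$, we also get $\EE\tr Y^4\le3\tr Q^2\le3\tr Q$. Finally, $\ln(1+y^2)\ge\ln(1+y^2/3)\ge y^2/3-y^4/18$ for all real $y$. Hence $\EE\ln\det(I+Y^2)\ge\tr Q/3-\tr Q/6$.
\end{proof}

\begin{lemma}\label{lem:upper-odd}
If $k=2h+1$ and $3h+3\le w$, then some closed space has height $O(n^{k/2}\log^{3/2}n)$.
\end{lemma}

\begin{proof}
Write the arguments of a function on $\Omega_k$ as $(\bar x,\bar y,z)$ with $|\bar x|=|\bar y|=h\ge1$. We regard a function as zero on tuples that meet both graphs. For real functions $f$ and $g$, define matrices indexed by $\Omega_{h+1}$, $\Omega_h$, and $\Omega_1$, respectively:
\begin{align*}
(f\star g)[(\bar y,z'),(\bar y',z)]&:=\sum_{\bar x}f(\bar x,\bar y,z)\,g(\bar x,\bar y',z'),\\
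(f\circ g)[\bar y,\bar y']&:=\sum_{\bar x,z}f(\bar x,\bar y,z)\,g(\bar x,\bar y',z),\\
(f\bullet g)[z,z']&:=\sum_{\bar x,\bar y}f(\bar x,\bar y,z)\,g(\bar x,\bar y,z').
\end{align*}
Note that $z$ and $z'$ are crossed in the first definition. In all three cases, exchanging $f$ and $g$ transposes the matrix. Matrices $A$, $B$, $C$ of these three formats act on functions by
\begin{align*}
(Ag)(\bar x,\bar y,z)&:=\sum_{\bar y',z'}A[(\bar y,z'),(\bar y',z)]\,g(\bar x,\bar y',z'),\\
(Bg)(\bar x,\bar y,z)&:=\sum_{\bar y'}B[\bar y,\bar y']\,g(\bar x,\bar y',z),\\
(Cg)(\bar x,\bar y,z)&:=\sum_{z'}C[z,z']\,g(\bar x,\bar y,z').
\end{align*}
With these definitions,
\begin{equation}\label{eq:adjoint}
\langle f\star g,A\rangle=\langle f,Ag\rangle,\qquad\langle f\circ g,B\rangle=\langle f,Bg\rangle,\qquad\langle f\bullet g,C\rangle=\langle f,Cg\rangle.
\end{equation}

Let $\cM_0:=\{0\}$. Given $\cM_t$, let $\cA_t$, $\cB_t$, and $\cC_t$ be the algebras generated by all $f\star g$, all $f\circ g$, and all $f\bullet g$, respectively, for real $f,g\in\cM_t$. Let $\cM_{t+1}$ be spanned by $\step(\cM_t)$ and the functions $Ag$, $Bg$, $Cg$ for $g\in\cM_t$, $A\in\cA_t$, $B\in\cB_t$, and $C\in\cC_t$.

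All these matrices are block-diagonal with one block for each graph, so they are functions on some $\Omega_p$. Each of the operations above, and each matrix product, uses at most $3h+3$ variables. The matrices have order at most $N:=2n^{h+1}$, so each algebra is spanned by products of at most $N^2$ generators. Hence passing from $\cM_t$ to $\cM_{t+1}$ increases the height by $O(\log n)$. Once $\cM_{t+1}=\cM_t$, this space is closed. It therefore suffices to show that $\cM_0\subsetneq\cM_1\subsetneq\dots\subsetneq\cM_{2m}$ implies $m=O(n^{k/2}\sqrt{\log n})$.

\emph{Orthogonality.} For $i\in[m]$, choose a real function $f_i\in\cM_{2i}$ of norm $1$ that is orthogonal to $\cM_{2i-1}$. Let $j<i$, so that $f_j\in\cM_{2i-2}$. By~\eqref{eq:adjoint}, the matrix $f_i\star f_j\in\cA_{2i}$ is orthogonal to $\cA_{2i-2}$. In the same way, $f_i\circ f_j\in\cB_{2i}$ is orthogonal to $\cB_{2i-2}$, and $f_i\bullet f_j\in\cC_{2i}$ is orthogonal to $\cC_{2i-2}$. Call $i$ \emph{good} if $\cB_{2i}=\cB_{2i-2}$ and $\cC_{2i}=\cC_{2i-2}$. By Lemma~\ref{lem:chain}, all but $O(n^h)$ indices are good. For distinct good indices $i$ and $j$, we get
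\begin{equation}\label{eq:orth}
f_i\circ f_j=0\qquad\text{and}\qquad f_i\bullet f_j=0.
\end{equation}

\emph{Applying the potential.} Fix a good index $i$. Let $j$ range over the good indices below $i$, and set $\Delta_j:=f_i\star f_j$. We claim that $\sum_j\Delta_j^*\Delta_j\preceq I$. Let $F_j$ be $f_j$ viewed as a matrix with rows $z'$ and columns $(\bar x,\bar y')$. Each $F_j$ has operator norm at most $1$, and their row spaces are pairwise orthogonal by the second part of~\eqref{eq:orth}. So $\sum_j\|F_ju\|^2\le\|u\|^2$ for all $u$. Given a vector $v$, set
\[ u_{\bar y}(\bar x,\bar y'):=\sum_zf_i(\bar x,\bar y,z)\,v(\bar y',z). \]
Then $(\Delta_jv)(\bar y,z')=(F_ju_{\bar y})(z')$. By the Cauchy-Schwarz inequality,
\[ \sum_j\|\Delta_jv\|^2\le\sum_{\bar y}\|u_{\bar y}\|^2\le\|f_i\|^2\|v\|^2=\|v\|^2. \]
This proves the claim. Exchanging the roles of $\bar y$ and $z$, and using the first part of~\eqref{eq:orth}, gives $\sum_j\Delta_j\Delta_j^*\preceq I$.

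The Hermitian matrices $(\Delta_j+\Delta_j^*)/2$ and $(\Delta_j-\Delta_j^*)/(2\mathrm{i})$ lie in $\cA_{2i}$ and are orthogonal to $\cA_{2i-2}$. The sum of all their squares is $\frac12\sum_j(\Delta_j\Delta_j^*+\Delta_j^*\Delta_j)\preceq I$, and its trace is $\sum_j\|\Delta_j\|^2$. Apply Lemma~\ref{lem:potential} and sum over all good $i$. By~\eqref{eq:range},
\begin{equation}\label{eq:budget}
\sum_{j<i\text{ good}}\|f_i\star f_j\|^2\le12N\ln N.
\end{equation}

\emph{Counting pairs.} Define matrices $K_i$ of order $2n^h$ by $K_i[\bar x,\bar x']:=\sum_{\bar y,z}f_i(\bar x,\bar y,z)f_i(\bar x',\bar y,z)$. They are positive semidefinite with trace $1$, so $\|K_i\|\le1$. Expanding the square shows $\|f_i\star f_j\|^2=\langle K_i,K_j\rangle$. Let $m'$ be the number of good indices. The sum of the corresponding $K_i$ has trace $m'$ and hence squared norm at least $m'^2/(2n^h)$. Therefore
\[ 2\sum_{j<i\text{ good}}\|f_i\star f_j\|^2\ge\frac{m'^2}{2n^h}-m'. \]
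Together with~\eqref{eq:budget}, this gives $m'=O(n^{h+1/2}\sqrt{\log n})$. As $m\le m'+O(n^h)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For Part~1, note that $2\ell\le3k-2$ implies $\ell\le2k-2$. So the lower bound is Lemma~\ref{lem:lower-few}. The upper bound follows from Lemmas~\ref{lem:height} and~\ref{lem:upper-even} with $j=\ell+1-k$.

For Part~2, the lower bound is Theorem~\ref{thm:robust}. If $k$ is even, then Lemma~\ref{lem:upper-even} with $j=k/2$ gives a closed space of height $O(n^{k/2})$. If $k=2h+1$, then $2\ell\ge3k$ means $w\ge3h+3$, and Lemma~\ref{lem:upper-odd} applies. In both cases we conclude with Lemma~\ref{lem:height}.
\end{proof}

For odd $k$ and $\ell=(3k-1)/2$, Theorem~\ref{thm:robust} and Lemma~\ref{lem:upper-even} with $j=(k-1)/2$ give the bounds on the exponent stated in the introduction.

\section{Conclusion}

We have determined what a larger treewidth or dimension buys on treewidth-$k$-distinguishable graphs. Each additional dimension lowers the exponent by one until it reaches $k/2$, where it stays up to dimension $n^{o(1)}$. The same exponent governs the number of iterations and the logarithm of the size of a distinguishing graph.

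Two gaps remain. The first is the polylogarithmic factor in Part~2 of Theorem~\ref{thm:main}. The second is the value $\ell=(3k-1)/2$ for odd $k$, where Spoiler is one pebble short of the matrix products in Lemma~\ref{lem:upper-odd}. The smallest open case is whether $4$-WL simulates $3$-WL in $O(n^{2-\varepsilon})$ rounds for some $\varepsilon>0$. It would also be interesting to replace the random permutations in Lemma~\ref{lem:expander} by explicit ones.

\end{document}
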